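\documentclass[a4paper]{jpconf}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Finite trivial symmetries in a 3D topological torsion model of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite gauge transformations in the Mielke-Baekler model of gravity in 2+1 dimensions. Its Hamiltonian and Poincar\'e symmetries are known to differ infinitesimally by trivial symmetries. However, the finite version of this equivalence is known to have counterexamples. Here we establish it for compactly supported transformations. At any configuration which is not a solution, every finite Hamiltonian transformation acts as a finite trivial one. If only the trivial symmetries of the infinitesimal comparison are admitted, the equivalence holds exactly when the holonomy group acts transitively on the model spacetime. On solutions which are complete, or globally hyperbolic with a Cauchy surface other than the torus, every Hamiltonian transformation ending at an invertible triad is a Poincar\'e transformation, even if it passes through degenerate triads. The torus is a true exception.
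\end{abstract}

\section{Introduction}

Gauge symmetries are usually constructed in infinitesimal form, but it is the finite transformations that decide which configurations are physically the same. In gravity the passage from one to the other is delicate. A Hamiltonian analysis in three dimensions produces symmetries of Yang-Mills type, while the geometric formulation rests on diffeomorphisms and local Lorentz rotations. The two are identified through a map of parameters which needs an invertible triad. A finite transformation of the first kind can drive the triad through degenerate values, and the identification then breaks down on the way.

We work in the Poincar\'e gauge theory (PGT) formalism, on a connected oriented 3-manifold $M$ without boundary. The basic fields are a smooth triad $b^i_{\ \mu}$ and a smooth spin connection $\omega^i_{\ \mu}$, with covariant derivative $\nabla$. The metric is $g_{\mu\nu}=\eta_{ij}b^i_{\ \mu}b^j_{\ \nu}$, of signature $(+,-,-)$, and the field strengths are
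$$R^i_{\ \mu\nu}=\partial_\mu\omega^i_{\ \nu}-\partial_\nu\omega^i_{\ \mu}+\epsilon^i_{\ jk}\omega^j_{\ \mu}\omega^k_{\ \nu}\,,\qquad T^i_{\ \mu\nu}=\nabla_\mu b^i_{\ \nu}-\nabla_\nu b^i_{\ \mu}\,.$$
By Poincar\'e symmetries we always mean diffeomorphisms and local Lorentz rotations,
\begin{align}
\label{PGT}
\delta_{\scriptscriptstyle PGT}b^i=-\epsilon^i_{\ jk}b^j\theta^k-\mathcal L_\xi b^i\,,\qquad
\delta_{\scriptscriptstyle PGT}\omega^i=-\nabla\theta^i-\mathcal L_\xi\omega^i\,.
\end{align}
Every action also has trivial symmetries \cite{HT},
\begin{align}
\label{trivial}
\delta q_I=\Lambda_{IJ}\,\frac{\delta S}{\delta q_J}\qquad(\Lambda_{IJ}=-\Lambda_{JI})\,.
\end{align}
The Hamiltonian symmetries $\delta_H$ agree with \eqref{PGT} on shell \cite{Witten,BC}. Banerjee and Roy \cite{BR11,BR12} showed that, in the Mielke-Baekler model, the off-shell difference $\delta_H-\delta_{\scriptscriptstyle PGT}$ has the form \eqref{trivial}. For Einstein gravity this term also appears in \cite{BN}. The comparison has since been lifted to the Batalin-Vilkovisky formalism \cite{CSS} and extended to topological matter \cite{RT}. All of these results are infinitesimal.

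For finite transformations, Matschull \cite{Matschull} found two non-isometric flat spacetimes with invertible triads which are related by a Hamiltonian transformation.\footnote{These spacetimes are punctured, so they are neither complete nor globally hyperbolic. The transformation has compact support in space but not in time.} On the positive side, Mess \cite{Mess} showed that for closed Cauchy surfaces of genus at least two, the holonomy determines the maximal solution in the anti-de Sitter case, and determines it up to time direction in the flat case. This fails in the de Sitter case. We know of no result on the finite equivalence off shell, which is the setting of \cite{BR12}.

In this paper every transformation has compact support in spacetime. We call it {\it small} if it is joined to the identity by a smooth path with support in a fixed compact set. Finite Hamiltonian transformations are obtained by integrating $\delta_H$, and so are small. Finite trivial transformations are products of flows of \eqref{trivial}; they preserve the action and fix every solution. Let $A=(b,\omega)$ be a configuration and $U$ a finite Hamiltonian transformation. For all couplings covered by \cite{BR12} we prove the following.
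\begin{itemize}
\item[(A)] {\it If $A$ is not a solution, a finite trivial transformation carries $A$ to $U^*A$. The same is true with $U$ replaced by any small Poincar\'e transformation. No condition on $M$ or on the triad is needed.}
\item[(B)] {\it Admit only the trivial symmetries of \cite{BR12}, and let $A$ have an invertible triad. Then the Hamiltonian and trivial transformations generate the same orbit through $A$ as the small Poincar\'e and trivial transformations if and only if the restricted holonomy group of $A$ acts transitively on the model spacetime. This condition holds on an open dense set of configurations.}
\item[(C)] {\it Let $A$ be a solution, and let $A$ and $U^*A$ have invertible triads. Suppose that the metric of $A$ is geodesically complete (which is automatic for closed $M$), or globally hyperbolic with a Cauchy surface which is not a torus. Then $U^*A=\Phi^*A$ for a Poincar\'e transformation $\Phi$. For the torus this can fail.}
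\end{itemize}
As in the infinitesimal comparison, the parameters of the resulting transformations depend on $A$.

We first recall the model and integrate its trivial symmetries. We then find out what these symmetries generate, which gives (A) and (B). Finally we turn to solutions and prove (C).

\section{The model and construction of finite transformations}

The Mielke-Baekler action \cite{MB} is
\begin{align*}
S=\int\!{\rm d}^3x\,\epsilon^{\mu\nu\rho}\Big[a\,b^i_{\ \mu}R_{i\nu\rho}-\frac{\Lambda}{3}\epsilon_{ijk}b^i_{\ \mu}b^j_{\ \nu}b^k_{\ \rho}+\alpha_3\Big(\omega^i_{\ \mu}\partial_\nu\omega_{i\rho}+\frac13\epsilon_{ijk}\omega^i_{\ \mu}\omega^j_{\ \nu}\omega^k_{\ \rho}\Big)+\frac{\alpha_4}{2}b^i_{\ \mu}T_{i\nu\rho}\Big].
\end{align*}
As in \cite{BR12}, we assume $\Delta=\alpha_3\alpha_4-a^2\neq0$ and put $p=(\alpha_3\Lambda+\alpha_4a)/\Delta$ and $q=-(\alpha_4^2+a\Lambda)/\Delta$. The Hamiltonian generator gives \cite{BC,BR12}
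\begin{align}
\label{H}
\delta_Hb^i=\nabla\tau^i-p\,\epsilon^i_{\ jk}b^j\tau^k+\epsilon^i_{\ jk}b^j\sigma^k\,,\qquad
\delta_H\omega^i=\nabla\sigma^i-q\,\epsilon^i_{\ jk}b^j\tau^k\,.
\end{align}

We use the known Chern-Simons form of the model \cite{CCGKM,GGM}. Let $\mathfrak g$ be the Lie algebra
$$[J_i,J_j]=\epsilon^k_{\ ij}J_k\,,\qquad[J_i,P_j]=\epsilon^k_{\ ij}P_k\,,\qquad[P_i,P_j]=-\epsilon^k_{\ ij}\,(pP_k+qJ_k)\,.$$
It carries the invariant form $\langle J_i,J_j\rangle=\alpha_3\eta_{ij}$, $\langle J_i,P_j\rangle=a\eta_{ij}$, $\langle P_i,P_j\rangle=\alpha_4\eta_{ij}$, which is non-degenerate since $\Delta\ne0$. The connection $A=b^iP_i+\omega^iJ_i$ has curvature
$$F_{\mu\nu}=\big(T^i_{\ \mu\nu}-p\,\epsilon^i_{\ jk}b^j_{\ \mu}b^k_{\ \nu}\big)P_i+\big(R^i_{\ \mu\nu}-q\,\epsilon^i_{\ jk}b^j_{\ \mu}b^k_{\ \nu}\big)J_i\,.$$
Using $\alpha_4p+aq=\Lambda$ and $ap+\alpha_3q=-\alpha_4$, one finds
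\begin{align}
\label{deltaS}
\delta S=\int{\rm d}^3x\;\epsilon^{\mu\nu\rho}\,\langle\delta A_\mu,F_{\nu\rho}\rangle\,.
\end{align}
So the solutions are the flat connections, and \eqref{H} reads $\delta_HA={\rm d}_A(\tau^iP_i+\sigma^iJ_i)$. With $\tau^i=-\xi^\rho b^i_{\ \rho}$ and $\sigma^i=-\theta^i-\xi^\rho\omega^i_{\ \rho}$, the result of \cite{BR12} becomes
\begin{align}
\label{BR}
(\delta_H-\delta_{\scriptscriptstyle PGT})A=\iota_\xi F\,.
\end{align}

Now, the generators $P_i+\frac p2J_i$ have brackets $(\frac{p^2}4-q)\,\epsilon^k_{\ ij}J_k$. Hence $\mathfrak g$ is the Lie algebra of a connected group $G=ISO_0(2,1)$, $SO_0(3,1)$ or $SO_0(2,2)$. With $H=SO_0(2,1)$, the {\it model spacetime} $X=G/H$ is Minkowski, de Sitter or anti-de Sitter space. Its universal cover $\tilde X$ has no closed timelike curves.

The Lorentz frames form a principal $H$-bundle $Q$ over $M$, which need not be trivial. Then $A$ is a connection on $B=Q\times_HG$. The associated bundle $E=B\times_GX$ has a distinguished section $y_0$, given by $Q$, and the triad is the covariant derivative of $y_0$. Automorphisms $\Theta$ of $B$ act on $A$ by pull-back, and $\Theta$ identifies the pair $(\Theta^*A,y_0)$ with $(A,\Theta y_0)$. The finite Hamiltonian transformations are the small automorphisms covering the identity of $M$. The Poincar\'e transformations are the automorphisms preserving $y_0$.

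Next we integrate the right hand side of \eqref{BR}, which is a gauge covariant diffeomorphism in the sense of Jackiw \cite{Jackiw}. For a compactly supported vector field $\xi_s$, $0\le s\le1$, consider
\begin{align}
\label{flow}
\partial_sA_s=\iota_{\xi_s}F(A_s)\,,\qquad A_0=A\,.
\end{align}
Let $\varphi_s$ be the inverse of the flow of $-\xi_s$, so that $\partial_s\varphi_s={\rm d}\varphi_s(\xi_s)$. Let $\Psi_s$ be the automorphism of $B$ given by $A$-parallel transport along the curves $s\mapsto\varphi_s(x)$. The Lie derivative of $A$ along a horizontal field $v$ is $\iota_vF$, so $A_s=\Psi_s^*A$ solves \eqref{flow}.

This solution is unique. Indeed, for any solution let $\Theta_s$ be the flow of the $A_s$-horizontal lift of $-\xi_s$. Then $\partial_s(\Theta_s^*A_s)=0$, so $A_s=(\Theta_s^{-1})^*A$. The generator of $\Theta_s^{-1}$ is $A$-horizontal and $\Theta_s^{-1}$ covers $\varphi_s$, so $\Theta_s^{-1}=\Psi_s$. We thus have a finite trivial transformation, defined on all configurations,
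\begin{align}
\label{Txi}
\mathsf T_\xi(A)=\Psi_1^*A\,.
\end{align}
These transformations form a group, since flows can be concatenated and reversed.

Let $\Theta_s$ now be any path of automorphisms starting at the identity and covering an isotopy $\varphi_s$. The Wilson line $U_s=\Psi_s^{-1}\Theta_s$ covers the identity, so $U_1$ is a finite Hamiltonian transformation, and
\begin{align}
\label{finite}
\Theta_1^*A=U_1^*\,\mathsf T_\xi(A)\,.
\end{align}
In particular, every small Poincar\'e transformation is a Hamiltonian transformation times a trivial one. The derivative of this identity is \eqref{BR}. The difficulty lies in the converse, to which we now turn.

\section{Hamiltonian and Poincar\'e gauge off shell: role of trivial symmetries}

Fix $A$, and let $B_A$ be the set of points of $B$ that can be joined to a given one by a horizontal curve. We use two standard facts \cite[Chapter II, Theorems 7.1 and 8.1]{KN}. First, $B_A$ is a principal bundle to which $A$ reduces, and its structure group is the holonomy group $K$, taken with its own Lie group topology. Second, by the Ambrose-Singer theorem, the values of $F$ on $B_A$ span the Lie algebra $\mathfrak k$ of $K$. Automorphisms of $B_A$ extend uniquely to $B$.

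Let $\mathcal H_A$ be the group of all the maps $\Psi_1$ occurring in \eqref{Txi}. The key step is to show that\footnote{This is an exact controllability statement, in the spirit of \cite{AC,GS}. In those works the vector fields may be multiplied by arbitrary functions on the manifold on which they act. Here only functions on the base $M$ are allowed.}
\begin{align}
\label{key}
\mathcal H_A=\{\text{small automorphisms of }B_A\}\,.
\end{align}
Every $\Psi_1$ is clearly a small automorphism of $B_A$. By the factorisation $\Theta_s=\Psi_sU_s$, it remains to show that $\mathcal H_A$ contains every gauge transformation of $B_A$ joined to the identity through gauge transformations. We may assume $n=\dim\mathfrak k>0$. We begin by constructing such transformations near an arbitrary point $x_0\in M$.

Choose $z_0\in B_A$ over $x_0$. Choose also points $z_a\in B_A$, and tangent vectors $v_a,w_a$ to $M$ at their projections, such that the elements $F_{z_a}(v_a,w_a)$, $a=1,\dots,n$, form a basis of $\mathfrak k$. There is a smooth curve $c:[0,1]\to M$ starting at $x_0$ whose horizontal lift $\tilde c$ from $z_0$ passes through $z_a$ at a time $s_a\in(0,1)$, with $\dot c(s_a)=v_a$. To obtain it, travel horizontally to $z_a$, move back and forth along a curve tangent to $v_a$, retrace the way to $z_0$, and repeat for the next $a$.

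Extending $\dot c$ to a compactly supported $s$-dependent vector field, we write $c(s)=\chi_s(x_0)$ for an isotopy $\chi_s$. We take $\chi_s$ stationary near $s=0,1$, and continue it to $[0,2]$ by $\chi_s=\chi_{2-s}$. Every trajectory of $\chi_s$ is then retraced, and has trivial holonomy.

Identify a neighbourhood of $x_0$ with $\mathbb R^3$, and trivialise $B_A$ there by a section through $z_0$. Put $e_a={\rm d}\chi_{s_a}^{-1}(w_a)$, and let $\beta_a(s)\ge0$ be a bump function of unit integral supported near $s_a$. For $x\in\mathbb R^3$ and $r\in\mathbb R^n$, consider the loop based at $x$,
\begin{align}
\label{loops}
c_{x,r}(s)=\chi_s\Big(x+\sum_ar_a\,\beta_a(s)\,e_a\Big)\,,\qquad0\le s\le2\,.
\end{align}
Its holonomy $W(x,r)\in K$ is smooth in $(x,r)$, and $W(x,0)=1$. On the family of horizontal lifts we have $A(\partial_s)=0$, and therefore $F(\partial_s,\partial_{r_a})=\partial_s\big(A(\partial_{r_a})\big)$. Integration over $s$ gives
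$$\frac{\partial W}{\partial r_a}(x_0,0)=\int\beta_a(s)\,F_{\tilde c(s)}\big(\dot c(s),{\rm d}\chi_s\,e_a\big)\,{\rm d}s\,.$$
This tends to $F_{z_a}(v_a,w_a)$ as the bump narrows. We fix the bumps so narrow that these $n$ derivatives form a basis of $\mathfrak k$. The implicit function theorem then gives a smooth function $r(x,k)$, for $x$ in a neighbourhood $O$ of $x_0$ and $k$ near $1\in K$, such that
$$W\big(x,r(x,k)\big)=k\,,\qquad r(x,1)=0\,.$$

Now let $k(x)$ be a gauge transformation supported in a fixed compact subset of $O$ and sufficiently $C^1$-close to $1$. The function $f(x)=r(x,k(x))$ has the same support and is $C^1$-small. So for every $s$ the map $x\mapsto x+\sum_af_a(x)\beta_a(s)e_a$ is a diffeomorphism, which we extend to $M$ by the identity. Composing it with $\chi_s$ gives a closed, compactly supported isotopy of $M$. The trajectory of $x\in O$ is the loop $c_{x,f(x)}$, with holonomy $k(x)$. All other trajectories are retraced. Thus parallel transport along this isotopy is exactly $k$, and $k\in\mathcal H_A$.

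To pass to the general case, cover the support of a path of gauge transformations by finitely many neighbourhoods $O_j$ of the above kind, with a partition of unity $\rho_j$. Subdividing the path, we write its endpoint as a product of factors $\exp u$ with $u$ as $C^1$-small as we wish. Each factor equals $\prod_j\exp(\rho_ju)$, since these terms commute, and each term lies in $\mathcal H_A$. This proves \eqref{key}.

In particular, if $K=G$ then $B_A=B$, and every finite Hamiltonian transformation acts on $A$ as some $\mathsf T_\xi$. To reach all non-solutions we need one more kind of trivial symmetry. In a coordinate chart $(x^1,x^2,x^3)$, let $\lambda(x)$ be a compactly supported endomorphism of $\mathfrak g$, skew with respect to $\langle\,,\rangle$, and put
\begin{align}
\label{shear}
\delta A_1=\lambda F_{23}\,,\qquad\delta A_2=\delta A_3=0\,.
\end{align}
By \eqref{deltaS} this has the form \eqref{trivial}. As $F_{23}$ does not involve $A_1$, its flow is simply $A_1\mapsto A_1+\lambda F_{23}$. We call this map and its cyclic permutations {\it shears}. The inverse of a shear is a shear. So is its conjugate by a Hamiltonian transformation, which only conjugates $\lambda$.

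Suppose that $F(x_0)\neq0$, and let $Z_1,Z_2,Z_3$ be the values of $F_{23},F_{31},F_{12}$ at $x_0$. A shear \eqref{shear} with $\lambda(x_0)=0$ acts on them by
$$Z_1\mapsto Z_1\,,\qquad Z_2\mapsto Z_2+(\partial_3\lambda)Z_1\,,\qquad Z_3\mapsto Z_3-(\partial_2\lambda)Z_1\,.$$
If $Z_1\ne0$, every $Y\in Z_1^\perp$ is the image of $Z_1$ under a skew map, namely $Y\langle V,\cdot\rangle-V\langle Y,\cdot\rangle$ with $\langle V,Z_1\rangle=1$. So a non-zero $Z_i$ allows us to shift the other two independently by arbitrary elements of $Z_i^\perp$. If two of the $Z_i$ are linearly independent, their orthogonal spaces span $\mathfrak g$. Two shears then give the third any value, leaving these two unchanged.

The elements $J_1,J_2,P_1$ generate $\mathfrak g$, and we can now reach them. Say $Z_1\neq0$. First make $Z_2$ independent of $Z_1$, which is possible as $\dim Z_1^\perp=5$. Then set $Z_3$ equal to one of the three generators which is independent of $Z_1$. Next set $Z_2$, and finally $Z_1$, equal to the remaining two. We have found a product of shears $\mathsf R$ such that $\mathsf R(A)$ has holonomy algebra $\mathfrak g$, and hence holonomy group $G$.

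For any finite Hamiltonian transformation $U$, \eqref{key} now gives $U^*\mathsf R(A)=\mathsf T_\xi\mathsf R(A)$ for some $\xi$. The conjugate $\mathsf R'=U^*\circ\mathsf R\circ(U^*)^{-1}$ is again a product of shears, and
\begin{align}
\label{A}
U^*A=\big(\mathsf R'^{-1}\circ\mathsf T_\xi\circ\mathsf R\big)(A)\,.
\end{align}
This is the first part of (A). The second follows from \eqref{finite}, because $\mathsf T_\xi$ maps non-solutions to non-solutions.

We next admit only the transformations $\mathsf T_\xi$. By \eqref{finite}, the orbit which they generate together with the Hamiltonian transformations consists of all $\Theta^*A$ with $\Theta$ small. It therefore contains the orbit generated with the small Poincar\'e transformations.

Suppose that the identity component $K^0$ of $K$ acts transitively on $X$. Let $U_s$ be a path of Hamiltonian transformations from $1$ to $U$, and put $y_s=U_sy_0$. The holonomy algebra maps onto each tangent space to the fibres of $E$. Choosing a smooth right inverse, we obtain a compactly supported section $u_s$ of $B_A\times_K\mathfrak k$ with $\partial_sy_s=u_s\cdot y_s$. Let $k_s$ be the path of gauge transformations generated by $u_s$. Then $k_sy_0$ and $y_s$ solve the same differential equation in each fibre, and so are equal. Hence $h_s=k_s^{-1}U_s$ fixes $y_0$, and is a local Lorentz rotation. Since $k_1\in\mathcal H_A$ by \eqref{key},
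\begin{align}
\label{B}
U^*A=h_1^*\,\mathsf T_\xi(A)
\end{align}
for some $\xi$. The transformations $\mathsf T_\xi$ preserve the holonomy group, so \eqref{finite} and \eqref{B} show that the two orbits coincide.

For the converse, let $\mathcal D_y\subset T_yE$ be the sum of the horizontal space at $y$ and the tangent space to the $K^0$-orbit of $y$ in its fibre. This is the image of $TB_A$ under the maps $z\mapsto[z,o]$, $o\in X$, so it depends only on $B_A$. Consider the property
\begin{align}
\label{transverse}
{\rm d}y_0(T_xM)+\mathcal D_{y_0(x)}=T_{y_0(x)}E\qquad\text{for all }x\in M\,.
\end{align}
It holds when the triad is invertible. It is preserved by Poincar\'e transformations, since they fix $y_0$. It is also preserved by $\mathsf T_\xi$, since $\Psi_1^*A$ has the same holonomy bundle as $A$.

If $K^0$ is not transitive, it has a non-open orbit, because $X$ is connected. So $\mathcal D_y\ne T_yE$ at some $y$. As $G$ is connected, we can prescribe the value and first derivatives of $U$ at one point, and so make $Uy_0$ pass horizontally through $y$. Then $U^*A$ violates \eqref{transverse}, and the two orbits differ.

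Finally, the triples which do not generate $\mathfrak g$ form a proper algebraic subset of $\mathfrak g^3$. The configurations for which $Z_1,Z_2,Z_3$ generate $\mathfrak g$ at some point are therefore open and dense in the $C^\infty$ topology, and they have $K=G$. This completes the proof of (B).

The shears cannot be omitted from (A), even if $M$ is closed and both triads are invertible. As an example, take $p=q=0$ and $M=T^3$. Let $n_\pm$ be independent future null vectors, $m$ a unit vector orthogonal to both, and $J$ the boost generator with $Jn_\pm=\pm n_\pm$. Put
$$\omega=J\,{\rm d}x^1\,,\qquad b_\pm=\pm n_+\,{\rm d}x^1+n_-\,{\rm d}x^2+m\,{\rm d}x^3\,.$$
Since $b_+-b_-=\nabla(2n_+)$, these two configurations are related by a Hamiltonian transformation. Both have $R=0$ and $T=-n_-\,{\rm d}x^1\wedge{\rm d}x^2$, so $\mathfrak k$ consists of the translations along $n_-$. Exactly one field of affine null planes directed by $n_-^\perp$ is parallel. The $n_+$ component of $y_0$ relative to these planes is the periodic solution of ${\rm d}f+f\,{\rm d}x^1=\pm{\rm d}x^1$, that is $f=\pm1$. Thus $y_0$ lies to their future in one case and to their past in the other. Neither a Poincar\'e transformation nor any $\mathsf T_\xi$ can change this.

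\section{Hamiltonian and Poincar\'e gauge on shell: role of the causal structure}

Trivial transformations fix all solutions, so they are of no help on shell. We use instead the developing maps of the two solutions, as in \cite{Mess}. Let $A$ be flat, and let $U_s$ be a path of Hamiltonian transformations from $1$ to $U$, supported in a compact set $C$. Write $\tilde M$ for the universal cover, $\Gamma=\pi_1(M)$, and $\tilde C$ for the preimage of $C$.

Parallel transport identifies $B$ with $(\tilde M\times G)/\Gamma$, and the sections $y_s=U_sy_0$ with equivariant maps $\tilde M\to X$. We lift this homotopy to maps
$$D_s:\tilde M\to\tilde X\,.$$
By uniqueness of homotopy lifting, all the $D_s$ are equivariant for the same action of $\Gamma$ on $\tilde X$, and they coincide outside $\tilde C$. The triad of $U_s^*A$ is the differential of $D_s$. So $D_0$ and $D_1$ are local isometries for the metrics $g_0$ of $A$ and $g_1$ of $U^*A$. These metrics have the same constant curvature, are time oriented by their triads, and agree outside $C$. Nothing is assumed about intermediate values of $s$.

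It is enough to find a diffeomorphism $\tilde\varphi$ of $\tilde M$ such that
\begin{align}
\label{goal}
D_1=D_0\circ\tilde\varphi\,,\qquad\tilde\varphi\text{ commutes with }\Gamma\,,\qquad\tilde\varphi={\rm id}\text{ outside }\tilde C\,.
\end{align}
Indeed, $\tilde\varphi\times{\rm id}$ then descends to an automorphism $\Theta$ of $B$ with $\Theta^*A=A$ and $\Theta y_1=y_0$. So $\Phi=\Theta U$ preserves $y_0$, is supported in $C$, and satisfies $\Phi^*A=U^*A$.

The complete case follows quickly from known results. Closed Lorentzian manifolds of constant curvature are geodesically complete \cite{Carriere,Klingler}. A local isometry from a complete manifold to a connected one is a covering \cite[Corollary 7.29]{ONeill}. So if $g_0$ is complete, $D_0$ is a diffeomorphism. The maps $D_0^{-1}D_s$ commute with $\Gamma$, and descend to maps $\varphi_s$ of $M$ which equal the identity outside $C$. The map $\varphi_1$ is a proper local diffeomorphism, hence a covering. Being homotopic to the identity, it has one sheet. This gives \eqref{goal}.

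Now let $g_0$ be globally hyperbolic. Then $M=\mathbb R\times\Sigma$, with every slice $\{t\}\times\Sigma$ a spacelike Cauchy surface \cite{BS}. The surface $\Sigma$ is connected and orientable, and we assume that it is not a torus. We enlarge $C$ to $[-L,L]\times C_\Sigma$, with $C_\Sigma=\Sigma$ if $\Sigma$ is closed, and let $\Sigma_\pm$ be the slices $t=\pm(L+1)$.

We first show that $\Sigma_-$ is also a Cauchy surface for $g_1$, following Hawking's chronology protection argument \cite{Hawking}.\footnote{For closed $\Sigma$ in the flat and anti-de Sitter cases, compare the product theorem of \cite{Mess}.} The required result is due to Minguzzi \cite{Minguzzi}. Suppose that ${\rm Ric}(v,v)\ge0$ for all null $v$, and consider the future Cauchy horizon of a connected, acausal, edgeless hypersurface. If all its generators, followed to the past, enter and remain in one compact set, then the horizon is compact and smooth.

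For $g_1$ the curvature condition holds with equality. The surface $\Sigma_-$ is acausal, since future causal curves can cross it only towards increasing $t$. In its past the two metrics agree. So if $\Sigma_-$ is not a Cauchy surface, it has a non-empty future horizon $\mathcal N$. The generators of $\mathcal N$ are past inextendible and do not meet $\Sigma_-$.

A generator which eventually avoided $C$ would end as a past inextendible causal curve of $g_0$, and would meet $\Sigma_-$. Hence each generator keeps returning to $C$. Between two visits it is causal for $g_0$. It therefore remains in the set $J^+(C)\cap J^-(C)$ of $g_0$, which is compact by global hyperbolicity.

So $\mathcal N$ is a closed smooth surface. Its generators define a nowhere vanishing tangent field, so each component has zero Euler characteristic. Flow such a component back to $\Sigma_-$ along a timelike vector field of $g_1$. This map is continuous, and it is injective because $\mathcal N$ is achronal. Its image is open by invariance of domain and closed by compactness. Thus $\Sigma$ is a torus, contrary to our assumption.

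Hence $g_0$ and $g_1$ are globally hyperbolic developments of the same data on $\Sigma_-$, for the Einstein equations with the same cosmological constant. By the Choquet-Bruhat--Geroch theorem \cite{CBG} (see \cite{BB} for 2+1 dimensions), they have isometric embeddings $j_0,j_1$ into one globally hyperbolic development $N$. These agree to first order on $\Sigma_-$, whose image is a Cauchy surface of $N$. Choose lifts $\tilde\jmath_0,\tilde\jmath_1$ agreeing on $\tilde\Sigma_-$. As $N$ has constant curvature, there is a local isometry $D:\tilde N\to\tilde X$ with $D\tilde\jmath_0=D_0$. A local isometry is determined by its first jet at a point, so also $D\tilde\jmath_1=D_1$.

Next we show that $\tilde\jmath_0=\tilde\jmath_1$ outside $\tilde C$. There $D\tilde\jmath_0=D\tilde\jmath_1$, and $D$ is locally injective. So the set where the two maps agree is open and closed in $\tilde M\setminus\tilde C$, and it contains $\tilde\Sigma_-$. If $\Sigma$ is not compact, $\tilde M\setminus\tilde C$ is connected and the claim follows. If $\Sigma$ is closed, there is also a future component, and we need one point of agreement on $\tilde\Sigma_+$.

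To find it, project $\tilde N$ to $\tilde\Sigma$ along the lift of a timelike vector field of $N$. Composing with $\tilde\jmath_0$ and $\tilde\jmath_1$ on $\tilde\Sigma_+$, we get two maps $f_0,f_1$ of $\tilde\Sigma$ commuting with $\Gamma$. They are local diffeomorphisms, because $\Sigma_+$ is spacelike. They descend to coverings of $\Sigma$ homotopic to the identity, and so are diffeomorphisms.

The map $f=f_0^{-1}f_1$ has a fixed point. For the sphere this is the Lefschetz theorem. For genus at least two, $\tilde\Sigma$ is the hyperbolic plane. If $f$ had no fixed point, the unit vector at $x$ pointing towards $f(x)$ would descend to a nowhere vanishing vector field on $\Sigma$, which is impossible.

At a fixed point $x$, the points $\tilde\jmath_0(x)$ and $\tilde\jmath_1(x)$ lie on one timelike curve and have the same image under $D$. Since $\tilde X$ has no closed timelike curves, they coincide. This proves the claim.

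It remains to see that $j_0$ and $j_1$ have the same image. The set $j_0^{-1}(j_1(M))$ is open and non-empty. It is also closed. To see this, let $x_l\to x$ with $j_0(x_l)=j_1(x_l')$. If infinitely many $x'_l$ lie in $C$, a subsequence converges. Otherwise $x_l'=x_l$ for large $l$. In both cases $j_0(x)\in j_1(M)$. As $M$ is connected, $j_0(M)\subset j_1(M)$, and the reverse inclusion follows in the same way. So $\tilde\varphi=\tilde\jmath_0^{\,-1}\tilde\jmath_1$ satisfies \eqref{goal}, which proves the positive part of (C).

When $\Sigma$ is not compact, $\Phi$ is moreover small. Its support lies inside a handlebody $V$, the product of an interval and a compact connected subsurface with boundary. A diffeomorphism of a handlebody which fixes the boundary pointwise is isotopic to the identity relative to the boundary \cite{Waldhausen,Cerf}. Since $H$ retracts to a circle, the remaining Lorentz rotation is classified by $H^1(V,\partial V;\mathbb Z)\cong H_2(V;\mathbb Z)=0$. Together with \eqref{finite}, this shows that the invertible part of the Hamiltonian orbit of $A$ is exactly its orbit under small Poincar\'e transformations.

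The torus must really be excluded. Take couplings for which $X$ is de Sitter space, scaled to unit radius. On $M=(0,\infty)\times\mathbb R^2/\mathbb Z^2$, with coordinates $(t,x,\vartheta)$, consider the solution with
$$D_0=(\sinh t\cosh x,\ \sinh t\sinh x,\ \cosh t\cos\vartheta,\ \cosh t\sin\vartheta)\,.$$
Its metric $g_0={\rm d}t^2-\sinh^2t\,{\rm d}x^2-\cosh^2t\,{\rm d}\vartheta^2$ is globally hyperbolic. Its holonomy lies in the abelian group of boosts in $x$ and rotations in $\vartheta$, and we trivialise $B$ using this group. Let $\gamma(t)$ increase from $0$ to $4\pi$ within a compact interval, and let $U$ be the rotation by $\gamma(t)$. A $4\pi$ rotation is a contractible loop in $SO_0(3,1)$, so $U$ is a finite Hamiltonian transformation.

The new triad is invertible, and $g_1=\varphi^*g_0$ with $\varphi(t,x,\vartheta)=(t,x,\vartheta+\gamma(t))$. Suppose that also $g_1=\varphi'^*g_0$ with $\varphi'$ compactly supported. Then $\varphi\varphi'^{-1}$ is an isometry of $g_0$ equal to the identity at early times, so $\varphi=\varphi'$. But $\varphi$ is a non-trivial translation of the torus at all late times, which is a contradiction. This completes the proof of (C).

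We can now collect the results. By \eqref{finite}, every small Poincar\'e transformation is a Hamiltonian one times a trivial one. Conversely, let two configurations with invertible triads be related by a finite Hamiltonian transformation. Off shell they are related by a trivial transformation. On shell, under the hypotheses of (C), they are related by a Poincar\'e transformation; on a closed manifold no hypothesis is needed. Hence the equivalence $\delta_H\equiv\delta_{\scriptscriptstyle PGT}$ of \cite{BR12} extends to finite transformations, and passing through degenerate triads produces no new identifications in these cases.

\end{document}
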